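\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathfrak g}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}

\begin{document}

\title{Shifted elliptic quantum groups and their coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
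We define shifted elliptic quantum groups for any semisimple Lie algebra and any
coweight, and prove a Poincar\'e--Birkhoff--Witt theorem for them. We show that
the elliptic Gerasimov--Kharchev--Lebedev--Oblezin formulas represent these
algebras with no balancing condition, which answers a question of A. Kalmykov.
We then construct dynamical coproducts for all pairs of shifts, and prove that
they descend to all truncations. They are conjugate to the Drinfeld coproduct by
an explicit twist, which satisfies a dynamical cocycle equation.
\end{abstract}

\maketitle

\subsection*{Introduction}

Our purpose is to construct the elliptic analogues of shifted Yangians and of
shifted quantum affine algebras, together with their difference operator
realizations and their coproducts.

The shifted Yangian $Y_\mu$ is attached to a semisimple Lie algebra $\G$ and a
coweight $\mu$. It acts by the difference operators of A. Gerasimov,
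S. Kharchev, D. Lebedev and S. Oblezin (GKLO, \cite{GKLO}). The images of these
actions are called truncations, and they quantize Coulomb branches (\cite{BFN}).
Coproducts $Y_{\mu+\nu}\to Y_\mu\otimes Y_\nu$ were defined in \cite{FKPRW}; for
their compatibility with truncations see \cite{KLLPW}. The trigonometric theory
was founded by M. Finkelberg and A. Tsymbaliuk (\cite{FT}), and A. Negu\c{t} has
constructed completed coproducts on general quantum loop algebras (\cite{N}).

The elliptic quantum groups in the literature are unshifted. They have been
described by $RLL$ relations (\cite{Fe}), by twists of quantum affine algebras
(\cite{JKOS}), by half-currents (\cite{EF,GT}) and by sheaves (\cite{YZ}).
Recently A. Kalmykov (\cite{Ka}) found elliptic GKLO operators. He proved that
they represent the elliptic quantum group under a balancing condition, which
says that the shift is zero. The geometry of \cite{FMP} indicates that shifted
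algebras should exist as well. The problem of defining them, and of finding
their representations, is posed in the introduction and in Remark 2.3 of
\cite{Ka}. The difficulty is that the Cartan currents must be theta functions of
nonzero degree, so that they cannot occur in the usual formula for the commutator
of two half-currents. A contour integral which replaces this formula for the GKLO
operators is proposed there.

We solve this problem for all $\G$ and all shifts. In section \ref{s:alg} we
define algebras $\cE_{\mu,\nu}$, which up to isomorphism depend only on the shift
$\mu+\nu$. Their raising and lowering generators are indexed by sections of line
bundles of degrees $-\mu$ and $-\nu$ on the elliptic curve. The sections have poles
in an auxiliary set $\Pi$, which replaces the point at infinity of the rational
theory. In section \ref{s:gklo} we show that the unbalanced GKLO formulas define
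representations of $\cE_{\mu,\nu}$ (Thm. \ref{t:gklo}), that these are jointly
faithful, and that $\cE_{\mu,\nu}$ has a triangular decomposition
(Thm. \ref{t:pbw}).

Our main result is the construction of coproducts
$$
\Delta:\cE_{\mu,\nu}\to\cE_{\mu,0}\hot\cE_{0,\nu}
$$
for all $\mu,\nu$ (Thm. \ref{t:cop}), which induce injective morphisms between
truncations (Cor. \ref{c:trunc}). The method of \cite{FKPRW} uses the first terms of
the expansions of the currents at a fixed point of the translations, and an
elliptic curve has no such point. We start instead from the Drinfeld coproduct,
which is singular when the spectra of the two factors meet, and we remove its poles
by a twist. For $\mathfrak{sl}_2$, zero shift and a formal deformation parameter,
B. Enriquez and G. Felder (\cite{EF}) obtained a dynamical twist of the Drinfeld
coproduct from a factorization problem. We use their test functions with dynamical
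multipliers, and their technique of splitting off a regular factor. A rational
twist relating the two coproducts of the Yangian was constructed in \cite{GTW}.

Our twist has the kernel
$$
K(x|y)=\sum\ \prod_{a=1}^n\phi(t_a-t_{a+1},\ka_{\al_{i_1}+\dots+\al_{i_a}})
\prod_{a<b}\zeta(x_a,x_b)\zeta(y_b,y_a),\qquad t_a=x_a-y_a ,
$$
where the sum is over orderings of the variables, $\phi$ is the Kronecker function
and $\zeta$ is a ratio of theta functions. It does not depend on the shifts. In
section \ref{s:ker} we prove that every kernel which obeys the same residue
recursion as $K$ is the product of a regular kernel by $K$. In section
\ref{s:cop} we show that the Drinfeld coproducts of the generators lead to kernels
of this kind; their regular factors define $\Delta$. In section \ref{s:coc} we
prove the cocycle equation, which gives coassociativity when the middle factor is
unshifted (Thm. \ref{t:coass}). In section \ref{s:rep} we determine the highest
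weights whose simple modules have finite-dimensional weight spaces. They are the
meromorphic theta functions whose degree is the shift (Thm. \ref{t:hw}). Two such
modules over $\cE_{\mu,0}$ and $\cE_{0,\nu}$ can be tensored without any
genericity assumption.

Several related questions are not treated here. We give no $RLL$ presentation of
$\cE_{\mu,\nu}$, and no associator for a shifted middle factor. We define the two
halves of $\cE_{\mu,\nu}$ as shuffle algebras, and do not study their presentation
by the Serre relations of \cite{GT,Ka}. One would also like to identify the
truncations with convolution algebras in elliptic cohomology.

\section{The algebras $\cE_{\mu,\nu}$}\label{s:alg}

\subsection{Notation}

Let $\Lambda=\ZZ+\tau\ZZ$, with $\operatorname{Im}\tau>0$, and $E=\CC/\Lambda$. Let
$\theta$ be the odd Jacobi theta function, with simple zeros on $\Lambda$ and
$\theta'(0)=1$. We say that $g(z)$ has {\em type} $(n,c)\in\ZZ\times\CC$ if
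$g(z)\theta(z)^{1-n}\theta(z-c)^{-1}$ is $\Lambda$-periodic. Types add under
multiplication, and $\theta(z-c)$ has type $(1,c)$. An entire function of type
$(0,c)$ with $c\notin\Lambda$ is zero.

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\G$, and let $d_i$ be positive
integers such that $(d_ia_{ij})$ is symmetric. Fix $\eta\in\CC$ of infinite order in
$E$, and set $\eta_i=d_i\eta$, $\eta_{ij}=a_{ij}\eta_i$. The parameter $\hbar$ of
\cite{GT,Ka} is $2\eta$. Let $Q=\oplus\ZZ\al_i$ and $Q_+=\oplus\NN\al_i$. For
$\beta=\sum\beta_j\al_j$, define $\bar\beta\in\CC^I$ by
$\bar\beta_i=2\sum_j\eta_{ij}\beta_j$.

Each spectral variable has a colour in $I$. The degree of a finite set of
variables is the sum of the roots $\al_i$ given by their colours. For $x,y$ of colours
$i,j$, set
$$
\zeta(x,y)=\frac{\theta(x-y-\eta_{ij})}{\theta(x-y)},\qquad
\varphi(x,y)=\frac{\zeta(y,x)}{\zeta(x,y)}
=\frac{\theta(x-y+\eta_{ij})}{\theta(x-y-\eta_{ij})}.
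$$
Then $\zeta(x,y)$ has type $(0,\eta_{ij})$ in $x$ and $(0,-\eta_{ij})$ in $y$. When $x$ or
$y$ is a set, $\zeta(x,y)$ and $\varphi(x,y)$ denote the products over its elements.

Let $\cM$ be the field of meromorphic functions on $\CC^I$. Our functions depend
meromorphically on a dynamical variable in $\CC^I$, called $\la$, $\rho$ or $\ka$.
Poles which involve only this variable are always allowed, and will not be
mentioned.

Fix a nonempty finite union $\Pi\subset\CC$ of cosets of $\Lambda+\ZZ\eta$. A function of
spectral variables $x_a$ {\em has poles in $\Pi$} if its poles lie on finitely many
divisors $x_a\in p+\Lambda$ with $p\in\Pi$. For a $\Lambda$-periodic expression, $\res_\Pi$
denotes the sum of its residues over $\Pi/\Lambda$.

\subsection{Shuffle algebras}

Let $\mu,\nu\in\ZZ^I$ be two coweights. Let $L_i^+$ be the space of functions $h(z;\la)$
of type $(-\mu_i,-\la_i)$ with poles in $\Pi$, where $z$ has colour $i$. Let $L_i^-$ be
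the similar space of functions $g(z;\rho)$ of type $(-\nu_i,\rho_i)$.

On functions which are symmetric in the variables of each colour, we use dynamical
versions of the product of \cite{FO}. For $P$ and $R$ of degree $\beta$, set
\begin{align*}
(P*P')(x;\rho)&=\sum_{x=x'\sqcup x''}P(x';\rho)\,P'(x'';\rho+\bar\beta)\,\zeta(x',x''),\\
(R*R')(y;\la)&=\sum_{y=y'\sqcup y''}R(y';\la)\,R'(y'';\la+\bar\beta)\,\zeta(y'',y').
\end{align*}
Let $U^-$ be the algebra generated by $\cM$ and the $L_i^-$ under the first product,
and $U^+$ the algebra generated by $\cM$ and the $L_i^+$ under the second one.

\begin{lemma}\label{l:words}
The component $U^-_\beta$ consists of the sums
\begin{equation}\label{words}
\sum H_{i_1\dots i_n}(x_1,\dots,x_n;\rho)\prod_{a<b}\zeta(x_a,x_b)
\end{equation}
over the orderings $(x_1,\dots,x_n)$ of $x$. Here $i_a$ is the colour of $x_a$, and
$H_{i_1\dots i_n}$ has poles in $\Pi$ and type
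$(-\nu_{i_a},\rho_{i_a}+2\sum_{b<a}\eta_{i_ai_b})$ in $x_a$. The same holds for $U^+_\beta$,
with $\prod_{a<b}\zeta(y_b,y_a)$ and the types
$(-\mu_{i_a},-\la_{i_a}-2\sum_{b<a}\eta_{i_ai_b})$.
\end{lemma}

{\em Proof.} Products of generators are the sums (\ref{words}) in which $H$ is a
product of functions of one variable. A general $H$ is a finite sum of such products.
To see this, multiply it by enough factors $\theta(x_a-p)$, $p\in\Pi$, and expand it in a
basis of theta functions in each variable. \hfill\qed\medskip

Note that all terms of (\ref{words}) have the same type in a given variable $x_a$,
namely $(-\nu_{i_a},\rho_{i_a}+\sum_{b\ne a}\eta_{i_ai_b})$. For $U^+$ the common type is
$(-\mu_{i_a},-\la_{i_a}-\sum_{b\ne a}\eta_{i_ai_b})$.

\subsection{Generators and relations}

\begin{defin}
The shifted elliptic quantum group $\cE_{\mu,\nu}$ is the $\CC$-algebra generated by
the algebras $U^+$ and $U^-$, and by the coefficients of invertible Taylor series
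$\Phi_i(u)$, one at each point of $\Pi$ for each $i\in I$. We write $e[R]$ and $f[P]$
for the elements of $U^+$ and $U^-$. In degree $\al_i$ we write $e_i[h]$ and $f_i[g]$,
and in degree zero $c(\la)$ and $c(\rho)$. The relations are the following.

1) The $\Phi_i(u)$ commute with each other. The series $\Phi_i(u)$ at congruent points
are related as the expansions of a function of type $(\mu_i+\nu_i,\la_i-\rho_i)$.

2) For $u$ of colour $i$, we have the identities of Taylor series
\begin{align*}
\Phi_i(u)\,e[R(y;\la)]&=e[R(y;\la+\bar\al_i)\varphi(u,y)]\,\Phi_i(u),\\
\Phi_i(u)\,f[P(x;\rho)]&=f[P(x;\rho+\bar\al_i)\varphi(x,u)]\,\Phi_i(u).
\end{align*}

3) The $c(\la)$ commute with $U^-$, the $c(\rho)$ commute with $U^+$, and
\begin{equation}\label{ef}
[e_i[h],f_j[g]]=\delta_{ij}\res_\Pi\,h(u;\la)g(u;\rho)\Phi_i(u).
\end{equation}
\end{defin}

The right sides of 2) make sense by Lemma \ref{l:words}, because $\Pi+\eta=\Pi$. The
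expression under $\res_\Pi$ in (\ref{ef}) is periodic, and it has finitely many poles
modulo $\Lambda$.

\begin{remark}
For $p\in\Pi$ and $\xi\in\ZZ^I$, translating $\la$ and $\rho$ by $p\xi$ and multiplying
$L_i^\pm$ by $\theta(z-p)^{\pm\xi_i}$ gives an isomorphism
$\cE_{\mu+\xi,\nu-\xi}\to\cE_{\mu,\nu}$. We call $\mu+\nu$ the shift of $\cE_{\mu,\nu}$.
\end{remark}

\begin{remark}
An inclusion $\Pi\subset\widetilde\Pi$ induces a morphism between the corresponding
algebras, which is compatible with the maps $\pi$ and $\Delta$ defined below. Thus
$\cE_{\mu,\nu}$ should be viewed as an algebra of sections over the complement of
$\Pi/\Lambda$ in $E$.
\end{remark}

\subsection{Tensor products and completions}

Give $e_i[h]$, $f_i[g]$ and $\Phi_i(u)$ the bidegrees $(\al_i,0)$, $(0,\al_i)$ and
$(\al_i,\al_i)$. An element $a$ of bidegree $(\beta,\gamma)$ satisfies
$a\,c(\la)=c(\la+\bar\beta)a$ and $a\,c(\rho)=c(\rho+\bar\gamma)a$.

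We use the tensor product of \cite{EV}. It is spanned by the $a'\otimes a''$, where $a'$
and $a''$ have bidegrees $(\beta,\gamma)$ and $(\gamma,\delta)$, subject to
$c(\rho)a'\otimes a''=a'\otimes c(\la)a''$. The product is componentwise. In the
completion $\hot$ we allow sums in which $(\beta,\delta)$ takes finitely many values,
$\gamma$ runs over finitely many translates of $Q_+$, and each $\gamma$ contributes
finitely many terms.

\section{Difference operators}\label{s:gklo}

\subsection{The GKLO morphisms}

A {\em datum} for $\cE_{\mu,\nu}$ consists of $v\in\NN^I$, $\omega\in\CC^I$, and entire
functions $Z_i$ of types $(m_i,\omega_i)$ with no zeros in $\Pi$, such that
$$
m_i-\sum_ja_{ji}v_j=\mu_i+\nu_i .
$$
The balancing condition of \cite{Ka} is the vanishing of the left side. Any $v$ and any
nonzero entire theta functions $Z_i$ form a datum for some shift, if $\Pi$ is a
generic coset.

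Let $X$ be a set with $v_i$ elements of colour $i$, and $w=(w_r)_{r\in X}$. Let $\cD$ be
the algebra generated by the meromorphic functions of $(w,\la)$ and by invertible
shift operators $T_r$ and $S_i$. For $r$ of colour $i$, $T_r$ replaces $w_r$ by
$w_r+2\eta_i$. The operator $S_i$ replaces $\la$ by $\la+\bar\al_i$, and
$S^\beta=\prod S_i^{\beta_i}$. Let $W_i(u)=\prod\theta(u-w_r)$, the product being over the
$r$ of colour $i$, and set
$$
G_{ij}(u)=\prod_{n=1}^{-a_{ji}}W_j\big(u+(a_{ji}-1+2n)\eta_j\big),\qquad
\psi_i(u)=\frac{Z_i(u)\prod_{j\ne i}G_{ij}(u)}{W_i(u-\eta_i)W_i(u+\eta_i)} .
$$
Then $\psi_i$ has type $(\mu_i+\nu_i,\sigma_i)$, where
$\sigma_i=\omega_i-\sum_ja_{ji}\sum_{r\text{ of colour }j}w_r$. We set $\rho=\la-\sigma$. We
often omit the index of $\psi_i(u)$, which is the colour of $u$.

Fix an order on $I$. For $r$ of colour $i$, set $w_r^\pm=w_r\pm\eta_i$ and
$$
f_r=\frac{\prod_{j>i}G_{ij}(w_r^+)}{W_i'(w_r)}\,T_r,\qquad
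e_r=\frac{Z_i(w_r^-)\prod_{j<i}G_{ij}(w_r^-)}{\theta(2\eta_i)W_i'(w_r)}\,T_r^{-1}.
$$
Up to conventions, these are the operators of \cite{Ka}, sect. 3. Note that $f_r$
shifts $\rho$ by $\bar\al_i$, and that $e_rS_i$ commutes with $\rho$.

\begin{lemma}\label{l:rel}
For $r$ of colour $i$ and $s\ne r$, we have
\begin{gather*}
f_r\psi(u)=\varphi(u,w_r^+)\psi(u)f_r,\qquad e_r\psi(u)=\varphi(w_r^-,u)\psi(u)e_r,\\
f_sf_r=\varphi(w_r^+,w_s^+)f_rf_s,\qquad e_re_s=\varphi(w_r^-,w_s^-)e_se_r,\qquad
e_rf_s=f_se_r,\\
f_re_r=\res_{u=w_r^+}\psi_i(u),\qquad e_rf_r=-\res_{u=w_r^-}\psi_i(u).
\end{gather*}
\end{lemma}

{\em Proof.} Conjugation by $T_r$ multiplies $G_{ji}(u)$ by $\varphi(u,w_r^+)$, where $u$
has colour $j\ne i$, because the product telescopes. The same holds for
$1/(W_i(u-\eta_i)W_i(u+\eta_i))$ and $u$ of colour $i$. This gives the first line.
Together with $\varphi(x,y)\varphi(y,x)=1$, it gives the second line for distinct colours.
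For equal colours only the factors $\theta(w_r-w_s)$ of the $W_i'$ are affected. For
instance, $f_rf_s$ has the denominator $\theta(w_r-w_s)\theta(w_s-w_r-2\eta_i)$, and the
relations follow because $\theta$ is odd. The last line is read off from the
definitions. \hfill\qed\medskip

For $k\in\NN^X$, let $w^\pm(k)$ be the union of the {\em strings}
$\{w_r\pm(2n-1)\eta_i:1\le n\le k_r\}$, where $r$ and its string have colour $i$. Take a
word $r_1\dots r_m$ in which each $r$ occurs $k_r$ times. If $r_a$ is the $n$th
occurrence of $r$, let $x_a$ and $y_a$ be the $n$th points of the strings of $r$ in
$w^+(k)$ and $w^-(k)$. By Lemma \ref{l:rel}, the operators
$$
f^{(k)}=\prod_{a<b}\zeta(x_a,x_b)^{-1}f_{r_1}\cdots f_{r_m},\qquad
e^{(k)}=\prod_{a<b}\zeta(y_b,y_a)^{-1}e_{r_1}\cdots e_{r_m}
$$
do not depend on the word. The factors $\zeta$ are finite and nonzero, since $\eta$ has
infinite order. Evaluation on strings is familiar in the trigonometric case
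(\cite{T}).

\begin{thm}\label{t:gklo}
For each datum there is an algebra morphism $\pi:\cE_{\mu,\nu}\to\cD$ such that
$\pi(\Phi_i(u))=\psi_i(u)S_i$ and, for $P$ and $R$ of degree $\beta$,
$$
\pi(f[P])=\sum_kP(w^+(k);\rho)f^{(k)},\qquad
\pi(e[R])=\sum_kR(w^-(k);\la)e^{(k)}S^\beta .
$$
The sums are over the $k$ for which $w^\pm(k)$ has degree $\beta$.
\end{thm}

{\em Proof.} In $(P*P')(w^+(k))$, the factor $\zeta(x',x'')$ vanishes unless $x'$ meets
each string in an initial segment. The remaining terms are those of the coefficient
of $f^{(k)}$ in $\pi(f[P])\pi(f[P'])$. The same argument applies to $U^+$. Relations 1)
and 2) and the first part of 3) follow from Lemma \ref{l:rel} and the definition of
$\rho$. By the same lemma,
$$
[\pi(e_i[h]),\pi(f_j[g])]=-\delta_{ij}\sum_{r\text{ of colour }i}\ \sum_\pm
\res_{u=w_r^\pm}\big(h(u;\la)g(u;\rho)\psi_i(u)\big)S_i .
$$
The function $hg\psi_i$ is elliptic, and its other poles are in $\Pi$. So (\ref{ef})
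follows from the residue theorem. \hfill\qed\medskip

We call the image of $\pi$ a {\em truncation} of $\cE_{\mu,\nu}$.

\subsection{Triangular decomposition}

Choose representatives of $\Pi/\Lambda$. Let $U^0$ be the polynomial algebra in the
Taylor coefficients of the $\Phi_i$ at these points, with the constant terms inverted.
It is graded by $Q$.

\begin{thm}\label{t:pbw}
The product map $U^-\otimes_\CC U^0\otimes_\CC U^+\to\cE_{\mu,\nu}$ is bijective, and the
kernels of the morphisms $\pi$ have zero intersection.
\end{thm}

{\em Proof.} Surjectivity follows from the relations. Let $a$ be a nonzero tensor. It
suffices to find a morphism $\pi$ which does not kill its product. Among the nonzero
components of $a$ in the spaces $U^-_\beta\otimes U^0_\delta\otimes U^+_\gamma$, choose one with
$\beta+\gamma$ of maximal height. Write it as $\sum_nP_n\otimes c_n\otimes R_n$, where the
$c_n$ are monomials. For some $d\ge2$, they involve only Taylor coefficients of order
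less than $d$ at $d$ points.

Since $\G$ is semisimple, there is a $v$ with $v_i\ge\beta_i+\gamma_i$ and $m_i>d^2$ for all
$i$. Take $k,l\in\{0,1\}^X$ with disjoint supports, such that $x=w^+(k)$ and $y=w^-(l)$
have degrees $\beta$ and $\gamma$. If $k'-l'=k-l$ with $k',l'\in\NN^X$, then $k'\ge k$ and
$l'\ge l$. Hence the coefficient of $f^{(k)}e^{(l)}S^{\gamma+\delta}$ in the image of $a$ is
\begin{equation}\label{lead}
\sum_nP_n(x;\la-\sigma)\;c_n\big(\psi(u)\varphi(u,x)\big)\;R_n(y;\la+\bar\delta),
\end{equation}
where $c_n$ is evaluated on the Taylor coefficients of the indicated functions.

Suppose that (\ref{lead}) vanishes for all data with this $v$. For fixed $\omega$, the
admissible $Z_i$ form the complement of countably many hyperplanes in the space of
entire functions of type $(m_i,\omega_i)$. So (\ref{lead}) vanishes as a rational
function on the product of these spaces. By the Riemann--Roch theorem, the $d^2$
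relevant Taylor coefficients of $Z_i$ can be prescribed arbitrarily, and so can those
of $\psi_i(u)\varphi(u,x)$. Therefore, for each monomial $c$,
$$
\sum_{n:\,c_n=c}P_n(x;\la-\sigma)R_n(y;\la+\bar\delta)=0 .
$$
As $\omega$ is arbitrary, the variables $x$, $y$, $\la$, $\la-\sigma$ are independent. So the
chosen component is zero, a contradiction. \hfill\qed

\section{Factorization of kernels}\label{s:ker}

In this section $U^-$ is taken with $\nu=0$, and $U^+$ with $\mu=0$.

\subsection{The kernel $K$}

We consider functions of two sets of spectral variables $x,y$ and of a dynamical
variable $\ka$. A {\em mixed} divisor is one of the form $\ell(x)+\ell'(y)\in c+\Lambda$,
where $c\in\CC$ and $\ell,\ell'$ are nonzero linear forms with integer coefficients.

\begin{defin}
Let $\eps,\eps'\in Q_+$. A kernel of offset $(\eps,\eps')$ is a family of functions
$N_\gamma(x|y;\ka)$, with $\deg x=\gamma-\eps$ and $\deg y=\gamma-\eps'$, of the form
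\begin{equation}\label{kernel}
N_\gamma=\sum H(x_1,x_2,\dots|y_1,y_2,\dots;\ka)
\prod_{a<b}\zeta(x_a,x_b)\prod_{a<b}\zeta(y_b,y_a).
\end{equation}
The sum is over the orderings of $x$ and of $y$, and the function $H$ depends on the two
sequences of colours. It has the types of Lemma \ref{l:words}, for $\rho=\ka+\bar\eps$
and $\la=\ka+\bar\eps'$. Besides poles in $\Pi$, it may have poles on finitely many mixed
divisors.

The kernel is regular if the $N_\gamma$ have no mixed poles. It is normal if their only
mixed poles are simple poles at which an $x$-variable is congruent to a $y$-variable of
the same colour $j$, and
\begin{equation}\label{normal}
\res_{x_0=z}N_{\gamma+\al_j}(x,x_0|y,z)=N_\gamma(x|y)\,\zeta(x,z)\,\zeta(z,y).
\end{equation}
\end{defin}

We usually omit the index $\gamma$. All terms of (\ref{kernel}) have the same type in each
variable. So regularity along a hyperplane implies regularity along its translates by
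periods.

If $N'$ has offset zero, we define a kernel $N*N'$ of the same offset as $N$ by
$$
(N*N')_\gamma=\sum_{\gamma'+\gamma''=\gamma}\ \sum_{\substack{x=x'\sqcup x''\\ y=y'\sqcup y''}}
N_{\gamma'}(x'|y';\ka)\,N'_{\gamma''}(x''|y'';\ka+\bar\gamma')\,\zeta(x',x'')\,\zeta(y'',y').
$$

The function $\phi(t,c)=\theta(c-t)/(\theta(t)\theta(c))$ has type $(0,c)$ in $t$, and residue
$1$ at $t=0$. For $\beta=\al_{i_1}+\dots+\al_{i_n}$, set
$\ka_\beta=\sum_a\ka_{i_a}+2\sum_{a<b}\eta_{i_ai_b}$. Define $K_0=1$ and
\begin{equation}\label{K}
K_\gamma(x|y;\ka)=\sum\ \prod_{a=1}^n\phi(t_a-t_{a+1},\ka_{\al_{i_1}+\dots+\al_{i_a}})
\prod_{a<b}\zeta(x_a,x_b)\zeta(y_b,y_a).
\end{equation}
Here the sum is over the pairs of orderings of $x$ and $y$ with the same sequence of
colours $i_1,\dots,i_n$, and $t_a=x_a-y_a$, $t_{n+1}=0$.

\begin{prop}\label{p:K}
$K$ is a normal kernel of offset zero.
\end{prop}

{\em Proof.} The product of the $\phi$'s has type $(0,\ka_{i_a}+2\sum_{b<a}\eta_{i_ai_b})$ in
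$t_a$, and its poles are mixed. So $K$ is a kernel.

The terms with a pole on a given hyperplane $t_a=t_{a+1}$, $a<n$, are paired by the
exchange of $(x_a,y_a)$ with $(x_{a+1},y_{a+1})$. On this hyperplane
$x_a-x_{a+1}=y_a-y_{a+1}$, so that
$$
\zeta(x_a,x_{a+1})\zeta(y_{a+1},y_a)=\zeta(x_{a+1},x_a)\zeta(y_a,y_{a+1}).
$$
The other regular factors of the two terms also agree there, and their singular
factors have opposite residues. Hence this pole cancels.

A pole at $x_0=z$ occurs only in the terms where $x_n=x_0$ and $y_n=z$. Taking the
residue at $t_n=0$ gives (\ref{normal}). \hfill\qed\medskip

\begin{remark}
Chains of Kronecker functions as in (\ref{K}) occur in the integral solutions of the
Knizhnik--Zamolodchikov--Bernard equations (\cite{FV}). For $\mathfrak{sl}_2$, recursions
of the kind (\ref{normal}) are those of domain wall partition functions, which were
related to elliptic currents in \cite{PRS}.
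\end{remark}

We will also need the wheel conditions of \cite{FO} for $K$.

\begin{lemma}\label{l:wheel}
Let $z$ be a $y$-variable of colour $i$.

1) Where $z$ meets a $y$-variable of colour $j$, $K$ has at most a simple pole if
$a_{ij}<0$, and no pole otherwise.

2) Let $m=-a_{ji}>0$. Multiply $K$ by $\theta(y_a-y_b)$ for each pair of $y$-variables of
distinct colours. The result vanishes when $m+1$ of the $y$-variables of colour $j$ take
the values $z-m\eta_j,\,z-(m-2)\eta_j,\dots,\,z+m\eta_j$.

The same holds for the $x$-variables.
\end{lemma}

{\em Proof.} 1) We have $\zeta=1$ if $a_{ij}=0$, and a symmetric function cannot have a
simple pole on a diagonal.

2) Consider the cyclic sequence $z-m\eta_j,\dots,z+m\eta_j,z$. Each term is the previous
one plus $\eta_{kl}$, where $k,l$ are their colours. So for every ordering, the numerator of
one of the factors $\zeta$ in (\ref{K}) vanishes. The $\phi$'s and the remaining
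denominators cause no pole at a generic point of this locus. \hfill\qed

\subsection{Division by $K$}

\begin{prop}\label{p:fact}
Every normal kernel $N$ has a unique factorization $N=M*K$ with $M$ a kernel, and
$M$ is regular.
\end{prop}

{\em Proof.} Since $K_0=1$, the equation is equivalent to the recursion
$$
M_\gamma=N_\gamma-\sum_{\gamma'<\gamma}M_{\gamma'}*K_{\gamma-\gamma'} ,
$$
which defines a kernel. Assume that the $M_{\gamma'}$, $\gamma'<\gamma$, have no mixed poles.
Then the only mixed poles of the sum are simple poles at $x_0\in z+\Lambda$, where $x_0$
and $z$ have the same colour $j$. They come from the terms in which both $x_0$ and $z$
are arguments of $K$. By Prop. \ref{p:K}, the residue of the sum at $x_0=z$ is
$$
(M*K)_{\gamma-\al_j}(x|y)\,\zeta(x,z)\zeta(z,y)=N_{\gamma-\al_j}(x|y)\,\zeta(x,z)\zeta(z,y).
$$
This is the residue of $N_\gamma$. So $M_\gamma$ has no mixed poles. \hfill\qed\medskip

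\begin{prop}\label{p:reg}
Each component of a regular kernel of offset $(\eps,\eps')$ is a finite sum
$\sum_nP_n(x;\ka+\bar\eps)R_n(y;\ka+\bar\eps')$, with $P_n\in U^-$ and $R_n\in U^+$.
\end{prop}

{\em Proof.} Let $M$ be such a component, and fix $p\in\Pi$. Let $\wp$ be the Weierstrass
function. The product of $M$ by
$$
\prod_{a<b}\big(\wp(x_a-p)-\wp(x_b-p)\big)\prod_{a<b}\big(\wp(y_a-p)-\wp(y_b-p)\big)
$$
has poles in $\Pi$. Expanding it as in Lemma \ref{l:words}, we find that
$M=\sum_{n=1}^dP_n(x)R_n(y)$ for some meromorphic functions $P_n,R_n$, which also depend on
$\ka$. Take $d$ minimal. Then the $R_n$ are linearly independent over $\cM$. So any dense
set of values of $y$ contains points $y^1,\dots,y^d$ with $\det(R_n(y^m))\ne0$, and each
$P_n$ is an $\cM$-linear combination of the functions $M(x|y^m)$.

Let $\mathcal R$ be the ring of regular functions of $x$ on the affine variety
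$(E\setminus p)^{|x|}$ which are symmetric in each colour. By Lemma \ref{l:words},
$U^-_{\deg x}$ is an $\mathcal R$-module under pointwise multiplication. Let $J$ be the ideal of
the $b\in\mathcal R$ such that all $bP_n$ lie in $U^-$. We must show that $J=\mathcal R$.

Let $x^0$ be a point of $(E\setminus p)^{|x|}$. The equation of a mixed divisor involves $y$.
So we may choose the $y^m$ in such a way that $(x^0,y^m)$ lies on no mixed pole of any
term of (\ref{kernel}), and that $y^m$ lies on no pole involving only $y$. Then
$M(x|y^m)$ has the form (\ref{words}), except that its coefficients $H$ have extra poles
on a symmetric divisor of $E^{|x|}$ which does not contain $x^0$. Choose $b\in\mathcal R$
vanishing to high order on this divisor, with $b(x^0)\ne0$. By Lemma \ref{l:words},
$b\,M(x|y^m)\in U^-$ for all $m$, so $b\in J$. The Nullstellensatz now gives $J=\mathcal R$.

The same argument shows that $R_n\in U^+$. \hfill\qed\medskip

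For $u$ of colour $i$, set
\begin{equation}\label{three}
N_i^0=K(x|y)\varphi(u,x)\varphi(y,u),\quad
N_i^+=\frac{K(u,x|y)}{\zeta(u,x)},\quad
N_i^-=\frac{K(x|u,y)}{\zeta(y,u)} .
\end{equation}

\begin{lemma}\label{l:three}
The Taylor coefficients in $u$ of $N_i^0$, $N_i^+$ and $N_i^-$ at a point of $\Pi$ are
normal kernels. Their offsets are $(\al_i,\al_i)$, $(\al_i,0)$ and $(0,\al_i)$ respectively.
\end{lemma}

{\em Proof.} In a term of $N_i^+$, the factors $\zeta$ containing $u$ combine into the
product of the $\varphi(u,x_a)$ over the $x_a$ which precede $u$. Since $\varphi(u,x_a)$ has type
$(0,2\eta_{ii_a})$ in $x_a$, the types are those of offset $(\al_i,0)$. At $u=p$, the poles of
these factors are in $\Pi$. The poles of the $\phi$'s remain mixed, except for that of
$\phi(u-y_n,\ka_\gamma)$, which is in $\Pi$. So the Taylor coefficients are kernels. The
factor $\zeta(u,z)$ in the residue of $K$ cancels with the denominator of $N_i^+$, which
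gives (\ref{normal}). The case of $N_i^-$ is symmetric. For $N_i^0$ one uses the types of
$\varphi$ and the identity $\varphi(u,z)\varphi(z,u)=1$. \hfill\qed\medskip

By Props. \ref{p:fact} and \ref{p:reg}, for $\bullet=0,+,-$ we can write
\begin{equation}\label{M}
N_i^\bullet=M_i^\bullet*K,\qquad
M_i^\bullet=\sum P_i^\bullet(x;\ka+\bar\eps)\,R_i^\bullet(y;\ka+\bar\eps').
\end{equation}
These are identities of Taylor series in $u$ at each point of $\Pi$. In each degree, each
Taylor coefficient of $M_i^\bullet$ is a finite sum, with factors in $U^-$ and $U^+$.

\section{The coproduct}\label{s:cop}

\subsection{The Drinfeld coproduct}

Take data $(v',\omega',Z')$ for $\cE_{\mu,0}$ and $(v'',\omega'',Z'')$ for $\cE_{0,\nu}$, and mark
the corresponding objects by primes. Their {\em union}
$(v'+v'',\omega'+\omega'',Z'Z'')$ is a datum for $\cE_{\mu,\nu}$, whose objects carry no primes.
We have $X=X'\sqcup X''$ and $\psi=\psi'\psi''$. Set
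$$
\ka=\la-\sigma',\qquad\text{so that}\qquad\rho=\ka-\sigma''.
$$
The algebra $\cD$ contains the operators $e'_r,f'_r$ ($r\in X'$) and $e''_s,f''_s$
($s\in X''$). It is graded by $Q$, an operator of degree $\gamma$ shifting $\ka$ by
$\bar\gamma$. Let $\widehat\cD$ be its completion in the direction of $Q_+$.

If $a''$ has bidegree $(\gamma,\delta)$, then $\pi''(a'')=b(\la)S^\gamma$, where $b(\la)$ is a
difference operator in $w''$. Set
$$
(\pi'\otimes\pi'')(a'\otimes a'')=b(\ka)\,\pi'(a').
$$
Since $\pi'(a')$ shifts $\ka$ by $\bar\gamma$, this defines an algebra morphism
$\cE_{\mu,0}\hot\cE_{0,\nu}\to\widehat\cD$.

\begin{lemma}\label{l:sep}
The map $\pi'\otimes\pi''$ induces an embedding of the completed tensor product of the two
truncations. The kernels of all the $\pi'\otimes\pi''$ have zero intersection. The same
holds for three factors.
\end{lemma}

{\em Proof.} The meromorphic functions of $(w',\ka)$ and those of $(w'',\ka)$ are linearly
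disjoint over the functions of $\ka$, as one sees by specializing $w''$. This gives the
first statement. A jointly injective family of linear maps over the field $\cM$ remains
jointly injective after tensoring with a vector space. So the other statements follow by
applying Thm. \ref{t:pbw} to one factor at a time. \hfill\qed\medskip

The algebra $\cD$ is generated by the functions, the $S_i^{\pm1}$ and the $f_r^{\pm1}$. Its
defining relations are the shift relations, the commutativity of the $S_i$ with each other
and with the $f_r$, and the exchange relations of the $f_r$. By Lemma \ref{l:rel}, it has
an automorphism $\iota$ which fixes the functions and the $S_i$, and such that for $r\in X'$
and $s\in X''$
$$
\iota(f_r)=\psi''(w_r^+)f'_r,\quad \iota(f_s)=f''_s,\quad
\iota(e_r)=e'_r,\quad \iota(e_s)=\psi'(w_s^-)e''_s .
$$
The last two formulas follow from the first two and from the value of $f_re_r$. The map
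$\iota\circ\pi$ is the Drinfeld coproduct.

\subsection{The twist}

For a regular or normal kernel $N$ of offset $(\eps,\eps')$, set
\begin{equation}\label{op}
[N]=\sum_{k\in\NN^{X'},\,l\in\NN^{X''}}N\big(w^+(k)\,|\,w^-(l);\ka\big)\,
f'^{(k)}e''^{(l)}S^\eps\ \in\widehat\cD .
\end{equation}
The term given by $N_\gamma$ shifts $\ka$ by $\bar\gamma$. The first argument in the proof of
Thm. \ref{t:gklo} shows that $[N*K]=[N][K]$. We define the twist by
$$
F=[K].
$$
It is invertible, and it commutes with $\la$ and $\rho$. We also use (\ref{op}) for the
functions (\ref{three}), and, with $\eps=0$, for
$$
K^u(x|y)=K(x|u,y)/\zeta(y,u),
$$
where $u$ is any set of free coloured variables. Note that $K^u$ satisfies (\ref{normal}).

Fix $i$. For meromorphic functions $g(z)$ and $h(z)$ independent of $w$, set
$$
\bff[g]=\sum_rg(w_r^+)f_r,\qquad \be[h]=\sum_rh(w_r^-)e_rS_i ,
$$
the sums being over the $r\in X$ of colour $i$. Define $\bff''[g]$ and $\be'[h]$ in the same
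way. If the coefficients of an operator depend on a variable $z$ of colour $i$, let
$\res_w$ denote the sum of their residues at the points $z\in w_r+\ZZ\eta$, $r\in X$. This
operation commutes with left and right multiplication by operators independent of $z$.

\begin{lemma}\label{l:comm}
We have
\begin{align}
[K^u]\,\iota(\bff[g])&=\bff''[g]\,[K^u]
-\res_w\,g(z)\psi''(z)\Big[\frac{K^u(x|z,y)}{\zeta(y,z)}\Big],\label{commf}\\
F\,\iota(\be[h])&=\be'[h]\,F
+\res_w\,h(z)\psi'(z)\Big[\frac{K(z,x|y)}{\zeta(z,x)}\Big].\label{comme}
\end{align}
\end{lemma}

{\em Proof.} Consider (\ref{commf}). The terms $f'^{(k)}e''^{(l)}f''_s$ with $l_s=0$ are the
same on both sides. It remains to compare the coefficients of $f'^{(k)}e''^{(l)}$. Set
$x=w^+(k)$, $y=w^-(l)$ and
$$
\Omega(z)=g(z)\psi''_i(z)K^u(x|z,y)/\zeta(y,z).
$$

We first list the poles of $\Omega$ in the sets $w_r+\ZZ\eta$. Let $s\in X''$ have colour $j$,
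and let $y_n=w_s-(2n-1)\eta_j$, $1\le n\le l_s$, be its string. If $j=i$, the product of the
$\zeta(y_n,z)^{-1}$ telescopes. It moves the pole $w_s^-$ of $\psi''_i$ to
$z_s=w_s-(2l_s+1)\eta_i$, and leaves the pole $w_s^+$. If $m=-a_{ji}>0$, the factor
$\zeta(y_n,z)^{-1}$ cancels the pole of $K$ at $z=y_n$, and has a simple pole at
$z=y_n+m\eta_j$. This pole is cancelled by a zero of $G''_{ij}$ if $n\le m$. If $n>m$ it is
cancelled by Lemma \ref{l:wheel}, 2), applied to $y_n,y_{n-1},\dots,y_{n-m}$. So the only
possible poles are the $z_s$ and $w_s^+$ for $s\in X''$ of colour $i$, and the points of $x$ of
colour $i$.

Let $1_s$ be the basis vector of $\NN^{X}$ given by $s$. We have
$$
e''^{(l+1_s)}=\zeta(z_s,y)^{-1}e''^{(l)}e''_s,\qquad
e''^{(l)}\psi''(z)=\frac{\zeta(z,y)}{\zeta(y,z)}\psi''(z)e''^{(l)} .
$$
From the value of $e''_sf''_s$, it follows that $s$ contributes $-\res_{z_s}\Omega$ to the left
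side of (\ref{commf}). Next write $e''^{(l+1_s)}$ with the letter $s$ first, and use the value of
$f''_se''_s$. This shows that $s$ contributes $\res_{w_s^+}\Omega$ to $\bff''[g][K^u]$.

Finally let $x_0\in x$ have colour $i$, and set $\hat x=x\setminus x_0$. By (\ref{normal}),
$$
-\res_{x_0}\Omega=g(x_0)\,\psi''(x_0)\,\varphi(y,x_0)\,K^u(\hat x|y)\,\zeta(\hat x,x_0).
$$
This vanishes unless $x_0$ is the last point of the string of some $r\in X'$. In that case
it is the contribution of $g(w_r^+)\iota(f_r)$ to the left side. Adding up, we obtain
(\ref{commf}).

For (\ref{comme}) we exchange the roles of $x$ and $y$, and use the fact that $e'_rS_i$
commutes with $\ka$. Now $\Omega(z)=h(z)\psi'_i(z)K(z,x|y)/\zeta(z,x)$. For $r\in X'$ of colour
$i$, its residue at $w_r+(2k_r+1)\eta_i$ is the contribution of $r$ to the left side. Its
residue at $w_r^-$ is minus the contribution of $r$ to $\be'[h]F$. Its residues at the points
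of $y$ are the contributions of $X''$ to the left side. The other poles cancel as before.
\hfill\qed\medskip

We can now define the coproduct. We use the notation (\ref{M}).

\begin{thm}\label{t:cop}
For all $\mu,\nu$ there is a unique algebra morphism
$\Delta:\cE_{\mu,\nu}\to\cE_{\mu,0}\hot\cE_{0,\nu}$ such that for all pairs of data
\begin{equation}\label{conj}
(\pi'\otimes\pi'')(\Delta(a))=F\,\iota(\pi(a))\,F^{-1}.
\end{equation}
It is given by $\Delta(c(\la))=c(\la)\otimes1$, $\Delta(c(\rho))=1\otimes c(\rho)$ and
\begin{align*}
\Delta(\Phi_i(u))&=\sum\Phi_i(u)f[P_i^0]\otimes\Phi_i(u)e[R_i^0],\\
\Delta(e_i[h])&=e_i[h]\otimes1-\res_\Pi\sum h(u;\la)\Phi_i(u)f[P_i^+]\otimes e[R_i^+],\\
\Delta(f_i[g])&=1\otimes f_i[g]+\res_\Pi\sum f[P_i^-]\otimes g(u;\rho)\Phi_i(u)e[R_i^-].
\end{align*}
\end{thm}

{\em Proof.} Consider the $a\in\cE_{\mu,\nu}$ for which some element $\Delta(a)$, independent
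of the data, satisfies (\ref{conj}). They form a subalgebra. By Lemma \ref{l:sep}, $\Delta(a)$
is unique, so that $\Delta$ is a morphism on this subalgebra. The stated values belong to the
completed tensor product, because $\res_\Pi$ involves finitely many Taylor coefficients. The
value on $\Phi_i(u)$ is invertible, since its lowest term is $\Phi_i(u)\otimes\Phi_i(u)$. So it
suffices to check (\ref{conj}) for the stated values.

For $c(\la)$ and $c(\rho)$ this is clear. By Lemma \ref{l:rel},
$$
F\,\psi_i(u)S_i=\psi_i'(u)\psi''_i(u)[N_i^0]=\psi'_i(u)\psi''_i(u)[M_i^0]\,F,
$$
which gives (\ref{conj}) for $\Phi_i(u)$.

Since $F$ commutes with $\la$ and $\rho$, we may apply Lemma \ref{l:comm}, with the set $u$
empty, to $g(z;\rho)\in L_i^-$ and $h(z;\la)\in L_i^+$. The three factors under $\res_w$ in
(\ref{commf}) have the types
$$
(-\nu_i,\rho_i),\qquad(\nu_i,\ka_i-\rho_i),\qquad(0,-\ka_i)
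$$
in $z$. In (\ref{comme}) the types are $(-\mu_i,-\la_i)$, $(\mu_i,\la_i-\ka_i)$ and $(0,\ka_i)$. So
both products are elliptic, and $\res_w$ may be replaced by $-\res_\Pi$. Using (\ref{M}), we
find
\begin{align*}
F\,\iota(\pi(e_i[h]))&=\big(\be'[h]-\res_\Pi\,h(u;\la)\psi'_i(u)[M_i^+]\big)F,\\
F\,\iota(\pi(f_i[g]))&=\big(\bff''[g]+\res_\Pi\,g(u;\rho)\psi''_i(u)[M_i^-]\big)F .
\end{align*}
The expressions in parentheses are the images under $\pi'\otimes\pi''$ of the stated values.
\hfill\qed\medskip

\begin{corollary}\label{c:trunc}
For any two data, $\Delta$ induces an injective morphism of truncations
$$
\pi(\cE_{\mu,\nu})\to\pi'(\cE_{\mu,0})\hot\pi''(\cE_{0,\nu}).
$$
\end{corollary}

{\em Proof.} By (\ref{conj}), the morphisms $\pi$ and $(\pi'\otimes\pi'')\circ\Delta$ have the same
kernel. Now apply Lemma \ref{l:sep}. \hfill\qed\medskip

\begin{remark}
The lowest component of $M_i^+$ is $\phi(u-y,\ka_i)$. For $\mu=0$ and $u\in\Pi$, the
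half-current $e_i(u)=e_i[\phi(u-z,\la_i)]$ therefore satisfies
$\Delta(e_i(u))=e_i(u)\otimes1+\Phi_i(u)\otimes e_i(u)+\cdots$. This is the form familiar from
Gauss coordinates of $L$-operators, in which infinite sums already occur for the Yangian.
\end{remark}

\section{The cocycle equation}\label{s:coc}

Take three data, for $\cE_{\mu,0}$, $\cE_{0,0}$ and $\cE_{0,\nu}$. Set $\ka=\la-\sigma'$ and
$\tilde\ka=\ka-\sigma''$, and complete the algebra of difference operators with respect to the
shifts of both variables. Let $F_{12}$ be the twist of the first two data, with dynamical
variable $\ka$. Let $F_{23}$ be the twist of the last two, with dynamical variable $\tilde\ka$.
Let $\iota_{12}$ and $\iota_{23}$ be the corresponding automorphisms. Let $F_{12,3}$ be the image
under $\iota_{12}$ of the twist formed from the union of the first two data and the third one.
Define $F_{1,23}$ similarly, using $\iota_{23}$. The next identity has the form of the dynamical
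cocycle equation of \cite{BBB}.

\begin{prop}\label{p:coc}
We have $F_{12}F_{12,3}=F_{23}F_{1,23}$.
\end{prop}

{\em Proof.} We use the notation of section \ref{s:cop} for the first two data. For a set $u$ of
coloured variables, let $\psi''(u)$ be the product of the values of $\psi''$, and set
\begin{gather*}
A(u)=\sum_{k\in\NN^{X'\sqcup X''}}K(w^+(k)|u;\tilde\ka)\,\iota(f^{(k)}),\qquad
B(u)=\psi''(u)[K^u],\\
C(u)=\sum_{k\in\NN^{X''}}K(w^+(k)|u;\tilde\ka)\,f''^{(k)} .
\end{gather*}
To an operator-valued function $Y(u)$ associate $\sum_{n\in\NN^{X'''}}Y(w^-(n))e'''^{(n)}$. Then $A$
gives $F_{12,3}$ and $C$ gives $F_{23}$. The function $B$ gives $F_{1,23}$, as one sees by putting
the letters of $X'''$ first in the words which define the $e^{(k)}$. By the argument of
Thm. \ref{t:gklo}, $F_{23}F_{1,23}$ is associated to
$$
(C*B)(u)=\sum_{u=u'\sqcup u''}C(u')B(u'')\zeta(u'',u').
$$
So it suffices to show that $Y(u)=F_{12}A(u)-(C*B)(u)$ is zero. This holds when $u$ is empty,
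and we argue by induction on the number of variables.

Let $z$ be a further variable. By (\ref{normal}),
\begin{align*}
\res_w\,g(z)\frac{A(u,z)}{\zeta(z,u)}&=-A(u)\,\iota(\bff[g]),&
\res_w\,g(z)\frac{C(u,z)}{\zeta(z,u)}&=-C(u)\,\bff''[g].
\end{align*}
Multiplying (\ref{commf}) on the left by $\psi''(u)$, and using Lemma \ref{l:rel}, we get
\begin{equation}\label{resB}
\res_w\,g(z)\frac{B(u,z)}{\zeta(z,u)}
=\bff''[g(z)\varphi(z,u)]\,B(u)-B(u)\,\iota(\bff[g]).
\end{equation}
On the other hand,
$$
\frac{(C*B)(u,z)}{\zeta(z,u)}=\sum_{u=u'\sqcup u''}\zeta(u'',u')
\Big(\varphi(z,u'')\frac{C(u',z)}{\zeta(z,u')}B(u'')+C(u')\frac{B(u'',z)}{\zeta(z,u'')}\Big).
$$
Multiply this by $g(z)$ and apply $\res_w$. The contribution of the first summand cancels
with that of the first term of (\ref{resB}). Therefore
$$
\res_w\,g(z)\,Y(u,z)/\zeta(z,u)=-Y(u)\,\iota(\bff[g])=0 .
$$
Each coefficient of $Y(u,z)$ has finitely many poles in the sets $w_r+\ZZ\eta$, and $g$ may be
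any polynomial. So there are no such poles.

Now write $u$ for the enlarged set. Since $\psi''_i$ has type $(0,\sigma''_i)$, the coefficients of
$A$, $B$ and $C$ have type $(0,-\tilde\ka_{i_a}-\sum_{b\ne a}\eta_{i_ai_b})$ in $u_a$. The same holds
for $Y$, because $F_{12}$ commutes with $\tilde\ka$ and $C(u')$ shifts it by
$\overline{\deg u'}$. By symmetry and quasi-periodicity, $Y(u)$ has no poles at
$u_a\in w_r+\ZZ\eta+\Lambda$. The $Z''_i$ are entire, so its remaining poles involve $u$ only through
the differences $u_a-u_b$. Add a number $t$ to all the $u_a$. For generic $u$, $w$ and $\la$, each
coefficient of $Y$ becomes an entire function of $t$ of type $(0,-\tilde\ka_{\deg u})$. Hence it is
zero. \hfill\qed\medskip

\begin{thm}\label{t:coass}
The maps $(\Delta\otimes1)\circ\Delta$ and $(1\otimes\Delta)\circ\Delta$ from $\cE_{\mu,\nu}$ to
$\cE_{\mu,0}\hot\cE_{0,0}\hot\cE_{0,\nu}$ coincide. The morphism $\pi$ of the datum $v=0$,
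$\omega=0$, $Z_i=1$ of $\cE_{0,0}$ is a counit.
\end{thm}

{\em Proof.} The two iterated Drinfeld coproducts agree. Indeed, both send $f_r$ to
$\psi''(w_r^+)\psi'''(w_r^+)f'_r$, to $\psi'''(w_r^+)f''_r$ or to $f'''_r$, according to the set which
contains $r$. By (\ref{conj}), the images of our two maps under $\pi'\otimes\pi''\otimes\pi'''$ are the
conjugates of this common map by $F_{12}F_{12,3}$ and by $F_{23}F_{1,23}$. So the first statement
follows from Prop. \ref{p:coc} and Lemma \ref{l:sep}. If one of two data is the one in the
second statement, then $F=1$ and $\iota$ is the identity. The counit property follows from
(\ref{conj}) and Thm. \ref{t:pbw}. \hfill\qed

\section{Highest weight representations}\label{s:rep}

We regard an $\cE_{\mu,\nu}$-module $V$ as an $\cM$-vector space through the $c(\la)$. For
$\omega\in\CC^I$, let $V_\omega$ be the subspace on which each $c(\rho)$ acts as $c(\la-\omega)$. Then
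$e_i[h]$ and $f_i[g]$ map $V_\omega$ to $V_{\omega-\bar\al_i}$ and $V_{\omega+\bar\al_i}$ respectively. We say
that $V$ is in the category $\cO$ if $V=\oplus V_\omega$, the $V_\omega$ are finite-dimensional over
$\cM$, and the weights lie in finitely many translates of $\bar Q_+$.

\begin{prop}
Let $V'$ and $V''$ be modules in $\cO$ over $\cE_{\mu,0}$ and $\cE_{0,\nu}$. Define $V'\otimes_\cM V''$ by
$c(\rho)\xi'\otimes\xi''=\xi'\otimes c(\la)\xi''$. Then $\Delta$ makes it an $\cE_{\mu,\nu}$-module in
$\cO$.
\end{prop}

{\em Proof.} The second factor of a term of $\Delta(a)$ of middle degree $\gamma$ changes weights by
$\bar\delta-\bar\gamma$, where $\delta$ takes finitely many values. So only finitely many terms act
nontrivially on a given vector. Weights add under the tensor product. \hfill\qed\medskip

A {\em highest weight} consists of $\omega\in\CC^I$ and of invertible complex Taylor series $\Psi_i(u)$
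at the points of $\Pi$, related at congruent points according to the type $(\mu_i+\nu_i,\omega_i)$. Let
the subalgebra generated by $U^+$, $U^0$ and the $c(\rho)$ act on $\cM$ by $e_i[h]=0$,
$\rho=\la-\omega$ and $\Phi_i(u)=\Psi_i(u)S_i$. By Thm. \ref{t:pbw}, this action is well defined, and the
induced module has $\cM$ as its component of weight $\omega$. So it has a unique simple quotient
$L(\Psi)$, generated by the image $\xi_0$ of $1\in\cM$. The proof below follows the usual argument
for quantum loop algebras (see \cite{H}).

\begin{thm}\label{t:hw}
$L(\Psi)$ is in $\cO$ if and only if, for each $i$, the series $\Psi_i$ are the expansions of one
meromorphic function of type $(\mu_i+\nu_i,\omega_i)$.
\end{thm}

{\em Proof.} Suppose that $L(\Psi)$ is in $\cO$. As $L_i^-$ is infinite-dimensional over $\cM$, there is
a $g\ne0$ with $f_i[g]\xi_0=0$. By (\ref{ef}), $\res_\Pi hg\Psi_i=0$ for all $h\in L_i^+$. Give $\la$ a
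generic value, and apply Serre duality to each finite nonempty subset of $\Pi/\Lambda$ containing the
poles of $g$. It shows that $g\Psi_i$ is the expansion of one meromorphic function. So the same is
true of $\Psi_i$.

Conversely, suppose that the $\Psi_i$ are meromorphic. Let $V_n$ be the $\cM$-span of the vectors
$\xi=f_{j_1}[g_1]\cdots f_{j_m}[g_m]\xi_0$ with $m\le n$, and set $V_{-1}=0$. We claim that there is an
effective divisor $D_n$ on $E$, disjoint from $\Pi/\Lambda$, such that $f_j[g]V_{n-1}=0$ whenever $g$
vanishes on $D_n$. This is clear for $n=0$. Assume it for $n$. Then $\xi$ depends only on the jets of
the $g_a$ along $D_n$, so that $V_n$ is finite-dimensional. By relation 2),
$$
\Phi_i(u)\xi=\Psi_i(u)\,f_{j_1}[\tilde g_1]\cdots f_{j_m}[\tilde g_m]\xi_0,\qquad
\tilde g_a(z;\rho)=g_a(z;\rho+\bar\al_i)\varphi(z,u).
$$
The jets of $\tilde g_a$ along $D_n$ are meromorphic in $u$. So $\Phi_i(u)\xi$ is the expansion of a
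$V_n$-valued meromorphic function. Its poles are bounded by an effective divisor $D$, which is
disjoint from $\Pi/\Lambda$ and independent of $i$ and $\xi$.

Let $g$ vanish on $D_{n+1}=D_n+D$. By (\ref{ef}) and the residue theorem, $[e_i[h],f_j[g]]\xi=0$.
Moreover $f_j[g]e_i[h]\xi=0$, since $e_i[h]\xi\in V_{n-1}$. So all the $e_i[h]$ kill $f_j[g]\xi$. This vector
therefore generates a proper submodule, and it is zero. This proves the claim, and all the $V_n$ are
finite-dimensional. \hfill\qed\medskip

\begin{remark}
If the $\Psi_i$ are entire, $L(\Psi)$ is the one-dimensional module given by Thm. \ref{t:gklo} with
$v=0$. Taking $\Psi_i(u)=\theta(u-a)^{\pm1}$ with $a\notin\Pi$, and $\Psi_j=1$ for $j\ne i$, we obtain
elliptic analogues of the prefundamental representations of \cite{H}.
\end{remark}

\end{document}
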